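\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\That}{\widehat{T}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\HH}{H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Companion forms for $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

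\begin{document}
\begin{abstract}
We prove a companion forms theorem for algebraic modular forms on the compact
form of the exceptional group $G_2$ over a totally real field. Under a
Taylor--Wiles hypothesis, an ordinary eigenform which transfers to $\GL_7$, and
whose mod $l$ Galois representation is split above $l$, has a companion for every
element of the Weyl group. We deduce this from a general theorem on change of
weight and level for $G_2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an ordinary mod $l$ eigenform of weight $k$ and level prime to $l$. On
inertia at $l$ its Galois representation is triangular, with diagonal characters
$\epsilon^{k-1}$ and $1$. When the local representation is split these characters
can be interchanged, and Serre predicted a second eigenform, of weight $l+1-k$,
with the same Galois representation up to twist. Such companion forms were
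constructed by Gross \cite{Gro90} and Coleman--Voloch \cite{CV}. Gee \cite{Gee}
constructed them for Hilbert modular forms, by first lifting the Galois
representation in the new weight and then proving that the lift is modular.

For a general reductive group one expects a companion for each element of the Weyl
group; see \cite{HT} for $\GSp_4$, and \cite{GHS} for general conjectures on Serre
weights. Gee and Geraghty \cite{GG} proved this for unitary groups and $\GSp_4$,
and \cite{BLGGT} contains a general change of weight theorem for polarizable
representations of $\GL_n$. We know of no such result for an exceptional group.
Here we treat the compact form of $G_2$, a basic example in Gross's theory of
algebraic modular forms \cite{Gro99}.

The strategy is that of \cite{Gee}. We construct the lift by the method of
Khare--Wintenberger, using the dimension bound of Bellovin--Gee \cite{BG}. The
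finiteness of the deformation ring is obtained from a general linear group, as
Patrikis and Tang \cite{PT} did for $\GSpin_{2n+1}$. (For large $l$ one could use
\cite{FKP} instead, at the cost of uncontrolled auxiliary ramification.) The idea
of reaching $G_2$ through automorphy lifting for $\GL_7$ is due to
Harris--Khare--Thorne \cite{HKT}. We pass to the compact form by the simple trace
formula, as in \cite{KS}; see also \cite{Dal}.

The paper combines these existing methods, and it falls short of the full weight
conjecture for $G_2$. We treat only forms with a cuspidal transfer to $\GL_7$, and
only regular weights which come from potentially diagonalizable lifts. The forms
we construct are Steinberg at one place. Like \cite{KS} and \cite{GS}, we rely on
Arthur's classification \cite{Art}.

\section{Statement of the main results}

Let $F$ be a totally real field and let $l\geq17$ be a prime. Fix an isomorphism
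$\overline{\Q}_l\simeq\mathbb{C}$. Write $\epsilon$ for the $l$-adic and mod $l$
cyclotomic characters, and $G_v\supset I_v$ for decomposition and inertia groups.
The Artin map takes uniformisers to geometric Frobenius elements.

Let $G$ be the automorphism group of the totally definite octonion algebra over
$F$. It is compact at the infinite places and split at the finite places. Its dual
group $\Gh$ is the split group $G_2$. Let $\That\subset\Bh$ be a maximal torus and
a Borel subgroup of $\Gh$, let $W$ be the Weyl group, and let $\alpha$, $\beta$ be
the short and long simple roots. Let $r:\Gh\to\SO_7\subset\GL_7$ be the standard
representation, in a basis for which $r(\That)$ is diagonal and $r(\Bh)$ is upper
triangular. Since $\wedge^2r=r\oplus\operatorname{ad}$, the conjugacy class of a
semisimple element or a cocharacter of $\Gh$ is determined by its image under $r$.
Since $-1\in W$, each such class is stable under inversion.

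A \emph{weight} is a tuple $\lambda=(\lambda_\tau)$ of dominant cocharacters of
$\That$, indexed by the embeddings $\tau:F\to\overline{\Q}_l$. Equivalently, it is
the highest weight of an irreducible representation $V_\lambda$ of
$G(F\otimes\mathbb{R})$. Let $\delta$ be half the sum of the positive roots of
$G$, and put
\[\mu_\tau=\lambda_\tau+\delta,\qquad a_\tau=\langle\alpha,\mu_\tau\rangle,\qquad
b_\tau=\langle\beta,\mu_\tau\rangle.\]
The weights of $r\circ\mu_\tau$ are $0$, $\pm a_\tau$, $\pm(a_\tau+b_\tau)$ and
$\pm(2a_\tau+b_\tau)$. They are distinct, and decrease down the diagonal. We call
$\lambda$ \emph{regular} if $a_\tau,b_\tau\geq2$ for all $\tau$.

Let $v|l$. A representation $G_v\to\Gh(\overline{\Q}_l)$ is \emph{crystalline of
weight $\lambda$} if it is crystalline with Hodge--Tate cocharacters conjugate to
the $\mu_\tau$, for the $\tau$ inducing $v$. It is \emph{ordinary of weight
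$\lambda$} if moreover it is conjugate to a $\Bh$-valued representation whose torus
part is given on $I_v$ by
\[\chi_{\lambda,v}=\prod_{\tau|v}\mu_\tau\circ\tau\circ\Art_{F_v}^{-1}.\]
For $v\nmid l$, we call a representation \emph{Steinberg} if it is conjugate to
$\varphi\circ\bigl(\begin{smallmatrix}\epsilon&\kappa\\0&1\end{smallmatrix}\bigr)$.
Here $\varphi:\PGL_2\to\Gh$ is the principal homomorphism, which is defined over
$\Z_l$, and $\kappa$ is the Kummer cocycle of a uniformiser.

Let $\pi$ be an automorphic representation of $G(\A_F)$ of weight $\lambda$, so
that $\pi_\infty\simeq V_\lambda$. A \emph{transfer} of $\pi$ is a self-dual
cuspidal representation $\Pi$ of $\GL_7(\A_F)$, with infinitesimal characters
$r\circ\mu_\tau$, such that whenever $\pi_v$ is unramified with Satake parameter
$s_v$, the representation $\Pi_v$ is unramified with parameter $r(s_v)$. Transfers
can be constructed by the theta correspondence of Gross--Savin \cite{GrS}.

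We say that $\rb:G_F\to\Gh(\overline{\F}_l)$ is \emph{modular of weight $\lambda$}
if there exist
\begin{itemize}
\item a representation $\pi$ of weight $\lambda$, unramified above $l$, which has
a transfer, and
\item a lift $\rho:G_F\to\Gh(\overline{\Z}_l)$ of $\rb$ such that
$\rho(\Frob_v)^{\mathrm{ss}}$ is conjugate to $s_v$ for almost all $v$.
\end{itemize}
If $\rho$ can be chosen ordinary of weight $\lambda$ at all $v|l$, we say that
$\rb$ is \emph{ordinarily modular of weight $\lambda$}.

\begin{thm}\label{main}
Let $\rb:G_F\to\Gh(\overline{\F}_l)$ be ordinarily modular of weight $\lambda$, and
assume that $r\circ\rb|_{G_{F(\zeta_l)}}$ is irreducible. Let $\lambda'$ be a
regular weight.
\begin{enumerate}
\item If $\rb$ is ordinarily modular of weight $\lambda'$, then for each $v|l$ some
conjugate of $\rb|_{G_v}$ is $\Bh$-valued, with torus part $\overline{\psi}_v$
satisfying $\overline{\psi}_v|_{I_v}=\overline{\chi}_{\lambda',v}$.
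\item The converse holds, provided that for each $v|l$ either this conjugate is
$\That$-valued, or $\gamma\circ\overline{\psi}_v\neq\epsilon$ for every positive
root $\gamma$.
\item Suppose that $\rb$ is split above $l$, that is, each $\rb(G_v)$ with $v|l$
lies in a torus. If
$\overline{\chi}_{\lambda',v}\in W\overline{\chi}_{\lambda,v}$ for all $v|l$, then
$\rb$ is ordinarily modular of weight $\lambda'$.
\item Suppose that for all $v|l$ the stabiliser of $\overline{\chi}_{\lambda,v}$ in
$W$ is trivial and
$\overline{\chi}_{\lambda',v}=\overline{\chi}_{\lambda,v}^{-1}$. Then $\rb$ is
ordinarily modular of weight $\lambda'$ if and only if it is split above $l$.
\end{enumerate}
\end{thm}

Part (4) is the analogue of Gross's tameness criterion. When $F_v=\Q_l$, the
condition in (3) says that $(a',b')$ is congruent modulo $l-1$ to one of the twelve
pairs
\begin{gather*}
\pm(a,b),\qquad\pm(-a,3a+b),\qquad\pm(a+b,-b),\\
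\pm(2a+b,-3a-b),\qquad\pm(-a-b,3a+2b),\qquad\pm(2a+b,-3a-2b).
\end{gather*}
Each class has exactly one representative with $2\leq a',b'\leq l$. These
representatives give Serre weights of $\rb$:

\begin{cor}\label{serre}
Suppose that $l$ splits completely in $F$, that $\rb$ and $\lambda'$ are as in
Theorem \ref{main}(2) or (3), and that $a'_\tau,b'_\tau\leq l$ for all $\tau$. Then
the Hecke eigenvalues of $\rb$ occur in the algebraic modular forms on $G$, of some
level prime to $l$, with values in the irreducible representation $L(\lambda')$ of
$\prod_{v|l}G(\F_l)$.
\end{cor}

Ordinarity is not essential to the method. We use the notion of potential
diagonalizability from \cite[\S1.4]{BLGGT}. If $\Pi$ is a regular algebraic
self-dual cuspidal representation of $\GL_7(\A_F)$, we normalise its Galois
representation $R_\Pi$ to be self-dual. Theorem \ref{main} will follow from:

\begin{thm}\label{general}
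Let $\rb:G_F\to\Gh(\overline{\F}_l)$ be continuous, with
$r\circ\rb|_{G_{F(\zeta_l)}}$ irreducible. Assume that
$r\circ\rb\simeq\overline{R}_{\Pi_0}$ for some regular algebraic self-dual cuspidal
$\Pi_0$, unramified above $l$, with $R_{\Pi_0}$ potentially diagonalizable at all
$v|l$.

Let $\lambda$ be a regular weight. Let $S$ be a finite set of finite places
containing those above $l$ and those where $\rb$ ramifies. For $v\in S$ let
$\rho_v:G_v\to\Gh(\overline{\Z}_l)$ lift $\rb|_{G_v}$. Assume that
\begin{itemize}
\item for $v|l$, $\rho_v$ is crystalline of weight $\lambda$ and $r\circ\rho_v$ is
potentially diagonalizable;
\item $\rho_{v_0}$ is Steinberg for some $v_0\in S$ not dividing $l$.
\end{itemize}
Then $\rb$ is modular of weight $\lambda$. Moreover, $(\pi,\rho)$ may be chosen
such that
\begin{itemize}
\item $\pi$ is unramified outside $S$ and Steinberg at $v_0$;
\item $\rho|_{G_v}$ has the inertial type of $\rho_v$ for all $v\in S$;
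\item for $v|l$, the lifts $r\circ\rho|_{G_v}$ and $r\circ\rho_v$ lie on the same
component of the crystalline lifting ring.
\end{itemize}
\end{thm}

A suitable place $v_0$ can always be added to $S$ (Lemma \ref{st}). By
\cite[Lemma 1.4.3]{BLGGT}, a crystalline lift is potentially diagonalizable if it
is ordinary, or if $F_v/\Q_l$ is unramified and $2(2a_\tau+b_\tau)\leq l-2$ for all
$\tau|v$. So is a crystalline lift with values in the normaliser of $\That$.

For an example, take $F=\Q$ and $l=107$. The level one cusp form of weight $26$ is
ordinary at $l$, and its mod $l$ representation is split at $l$ and has image
containing $\SL_2(\F_l)$ (see \cite{BCG}). Let $\rb$ be its composite with
$\varphi$, and let $\Pi_0$ be the symmetric sixth power \cite{NT}. Theorem
\ref{general} and Lemmas \ref{ordlift}--\ref{st} give ordinary eigenforms on $G$,
ramified only at $v_0$, with $(a,b)$ equal to each of
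\[(25,25),\ (81,100),\ (50,81),\ (75,6),\ (56,19),\ (75,87),\]
and to the six pairs $(106-a,106-b)$. The ten forms with $a\neq b$ are not
symmetric power lifts.

\section{Lifting theorems}

Let $\bigO$ be the ring of integers in a finite extension of $\Q_l$, with residue
field $k$. We enlarge it when necessary, so that all lifts and irreducible
components considered below are defined over it. Let $\g$ be the Lie algebra of
$\Gh$. The first three lemmas supply the local conditions.

\begin{lemma}\label{ordlift}
Let $v|l$ and let $\lambda$ be regular. Let $\overline{\sigma}:G_v\to\Bh(k)$ have
torus part $\overline{\psi}$, with
$\overline{\psi}|_{I_v}=\overline{\chi}_{\lambda,v}$. Suppose that
$\overline{\sigma}$ is $\That$-valued, or that
$\gamma\circ\overline{\psi}\neq\epsilon$ for all positive roots $\gamma$. Then
$\overline{\sigma}$ has an ordinary lift of weight $\lambda$.
\end{lemma}

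\begin{proof}
Choosing any lift of the value of $\overline{\psi}\circ\Art$ at a uniformiser gives
a crystalline lift $\psi:G_v\to\That(\bigO)$ with $\psi|_{I_v}=\chi_{\lambda,v}$. In
the first case we take $\psi$ itself.

In the second case we lift $\overline{\sigma}$ to $\Bh$ modulo successive powers of
the maximal ideal, keeping the torus part equal to $\psi$. The obstructions lie in
$\HH^2(G_v,\mathfrak{n}_k)$, where $\mathfrak{n}$ is the Lie algebra of the
unipotent radical. This module is filtered by the characters
$\gamma\circ\overline{\psi}$, so the group vanishes by local duality.

Let $\sigma$ be the resulting lift. Then $r\circ\sigma$ is upper triangular. The
ratio of any two consecutive diagonal characters is given on inertia by
$\prod_\tau(\tau\circ\Art^{-1})^{n_\tau}$, with $n_\tau\in\{a_\tau,b_\tau\}$. As all
$n_\tau\geq2$, it is crystalline \cite[Lemma 3.1.4]{GG}.
\end{proof}

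\begin{lemma}\label{ordcomp}
Let $v|l$, and let $\sigma$, $\sigma'$ be $\Gh$-valued lifts of the same residual
representation. Suppose that $\sigma$ is ordinary of weight $\lambda$, and that
$r\circ\sigma$ and $r\circ\sigma'$ lie on the same component of the crystalline
lifting ring. Then $\sigma'$ is ordinary of weight $\lambda$.
\end{lemma}

\begin{proof}
For $\GL_7$, the generic fibre of the crystalline lifting ring is smooth, and the
ordinary lifts form a union of its components \cite[\S1.4]{BLGGT}. So
$r\circ\sigma'$ preserves a full flag. The action of $I_v$ on its graded pieces is
given, in order, by the diagonal entries of $r\circ\chi_{\lambda,v}$.

Choose $x\in I_v$ with $\Art^{-1}(x)=1+l$, and put
$s=\chi_{\lambda,v}(x)\in\That$. The eigenvalues of $r(s)$ are distinct, and they
are also the eigenvalues of $r(\sigma'(x))$. After conjugating in $\Gh$ we may
therefore assume that $\sigma'(x)=s$. The flag is then stable under $r(s)$, with
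the eigenvalues in the standard order, so it is the standard flag. Its stabiliser
in $\Gh$ is solvable and contains $\Bh$, so it equals $\Bh$. As $r$ is faithful,
the torus part of $\sigma'$ is $\chi_{\lambda,v}$ on $I_v$.
\end{proof}

\begin{lemma}\label{st}
Let $v\nmid l$, and let $q$ be the order of its residue field.
\begin{enumerate}
\item If $\rb|_{G_v}$ is trivial and $q\equiv1\pmod l$, then $\rb|_{G_v}$ has a
Steinberg lift.
\item Let $\sigma$ be a Steinberg lift of $\rb|_{G_v}$, and let $\sigma'$ lie on an
irreducible component through $\sigma$ of the generic fibre of the $\Gh$-valued
lifting ring. Then
$(r\circ\sigma')^{\mathrm{ss}}\simeq\bigoplus_{i=-3}^3\epsilon^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take
$\varphi\circ\bigl(\begin{smallmatrix}\epsilon&l\kappa\\0&1\end{smallmatrix}\bigr)$.

For (2), recall that the exponents of $G_2$ are $1$ and $5$. So for the adjoint
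action of $\sigma$ in characteristic zero we have
$\g^{I_v}=\epsilon\oplus\epsilon^5$. Thus $\HH^0(G_v,\g)=\HH^0(G_v,\g(1))=0$, and
$\HH^1(G_v,\g)=0$ by duality and the Euler characteristic formula. Every
infinitesimal deformation of $\sigma$ is therefore conjugate to the constant one.
It follows that the characteristic polynomials of all elements of $G_v$ are
constant on the completed local ring at $\sigma$, and hence on any irreducible
component through $\sigma$.
\end{proof}

Recall that $R_\Pi$ satisfies local-global compatibility at every finite place,
including those above $l$, and that $\Pi$ is tempered at the finite places
(\cite[Theorem 2.1.1]{BLGGT}, \cite{Car}). We also use the following results.

\begin{itemize}
\item[L1.] \cite[Theorem B, \S\S3.3, 4.2]{BG}. Suppose that
$\HH^0(G_F,\g_k)=\HH^0(G_F,\g_k(1))=0$, and that $\dim\g_k^{\rb(c)}=6$ for every
complex conjugation $c$. For each $v\in S$ choose an irreducible component of the
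generic fibre of a $\Gh$-valued lifting ring of fixed inertial type, crystalline
with regular Hodge--Tate cocharacters if $v|l$. Then the universal ring for
deformations which are unramified outside $S$ and lie on these components has Krull
dimension at least $1$.
\end{itemize}

In L2--L4, $L/F$ is a quadratic CM extension, not containing $\zeta_l$, in which
all places of $S$ split. We fix a polarized representation
$\overline{R}:G_L\to\GL_7(k)$ which is unramified outside $S$, potentially
diagonalizably automorphic, and irreducible on $G_{L(\zeta_l)}$. We also fix an
algebraic lift of its multiplier. For $v\in S$, let $\mathcal{C}_v$ be an
irreducible component of the generic fibre of its lifting ring at a place above
$v$. If $v|l$, we take $\mathcal{C}_v$ to be a potentially diagonalizable component
of a crystalline lifting ring with distinct Hodge--Tate weights. Note that
$l>2(7+1)$.

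\begin{itemize}
\item[L2.] \cite[Theorem 4.4.1]{BLGGT}. There is an automorphic polarized lift of
$\overline{R}$ which is unramified outside $S$ and lies on each $\mathcal{C}_v$.
\item[L3.] \cite[Theorem 10.1]{Tho}, \cite[Theorem 2.3.2]{BLGGT}. If there is such
a lift, the universal ring for polarized deformations which are unramified outside
$S$ and lie on the $\mathcal{C}_v$ is finite over $\bigO$.
\item[L4.] \cite[Theorem 4.2.1]{BLGGT}. Every $\overline{\Q}_l$-point of this ring
is automorphic.
\end{itemize}

\begin{thm}\label{lift}
Under the hypotheses of Theorem \ref{general}, there is a lift
$\rho:G_F\to\Gh(\overline{\Z}_l)$ of $\rb$ which is unramified outside $S$ and has
the local properties stated there. Furthermore $r\circ\rho\simeq R_\Pi$ for a
regular algebraic self-dual cuspidal $\Pi$ which is unramified above $l$ and
outside $S$, and Steinberg at $v_0$.
\end{thm}

\begin{proof}
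We first check the hypotheses of L1. Since $l>3$, the trace form of $r$ is
nondegenerate on $\g_k$, so $\g_k$ is a direct summand of $\mathfrak{gl}_7(k)$. It
contains no non-zero scalars. The two $\HH^0$ groups therefore vanish, by
irreducibility on $G_{F(\zeta_l)}$. By \cite{Tay}, each complex conjugation $c$ has
trace $\pm1$ on $R_{\Pi_0}$, so $\rb(c)\neq1$. Every involution in
$\Gh(\overline{\F}_l)$ has centraliser $\SO_4$, so $\dim\g_k^{\rb(c)}=6$.

For $v\in S$ choose a component as in L1 which contains $\rho_v$. Let $A_v$ be the
corresponding $\bigO$-flat integral quotient of the local lifting ring, and let $A$
be the global deformation ring. Then $\dim A\geq1$.

Choose a quadratic CM extension $L/F$ in which $S$ splits, linearly disjoint from
the field cut out by $\rb$ and $\zeta_l$. Put $\overline{R}=r\circ\rb|_{G_L}$. The
symmetric pairing preserved by $r$ polarizes the restriction to $G_L$ of every
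$\Gh$-valued deformation, with multiplier the quadratic character of $L/F$. This
construction is functorial in the coefficient ring. Base change of $\Pi_0$ shows
that $\overline{R}$ is potentially diagonalizably automorphic.

As $A_v$ is a domain, composition with $r$ maps $\operatorname{Spec}A_v[1/l]$ into
a single component $\mathcal{C}_v$. For $v|l$ this component contains
$r\circ\rho_v$, so it is potentially diagonalizable. Let $A'$ be the ring in L3. It
is finite over $\bigO$ by L2 and L3, and we have a homomorphism $A'\to A$.

The map
\[\HH^1(G_F,\g_k)\longrightarrow\HH^1(G_L,\mathfrak{gl}_7(k))\]
is injective, since $[L:F]$ is prime to $l$ and $\g_k$ is a direct summand. So
$\operatorname{Spec}A\to\operatorname{Spec}A'$ is injective on tangent spaces, and
$A'\to A$ is surjective. Hence $A$ is finite over $\bigO$. Having dimension at
least $1$, it has a $\overline{\Z}_l$-point $\rho$.

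By L4, $r\circ\rho|_{G_L}$ is automorphic. So is $r\circ\rho$, by soluble descent
\cite[Lemma 2.2.2]{BLGGT}; write $r\circ\rho\simeq R_\Pi$. Local-global
compatibility shows that $\Pi$ is unramified where claimed. By Lemma \ref{st}(2),
$\Pi_{v_0}$ has the same supercuspidal support as the Steinberg representation. It
is generic, so it is the Steinberg representation.
\end{proof}

It remains to descend $\Pi$ to $G$. Let $G^*$ be the split form of $G$. We identify
the two groups at the finite places.

\begin{lemma}\label{inner}
Let $\lambda$ be regular. Let $\pi^*$ be a cuspidal representation of $G^*(\A_F)$
which is Steinberg at $v_0$ and has the infinitesimal character of $V_\lambda$.
Then there is an automorphic representation $\pi$ of $G(\A_F)$ of weight $\lambda$
with $\pi_v\simeq\pi_v^*$ for all finite $v$.
\end{lemma}

\begin{proof}
Let $H$ be $G$ or $G^*$. Let $f^H_\infty$ be an Euler--Poincar\'e function for
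$V_\lambda$, and let $f_{v_0}$ be Kottwitz's Euler--Poincar\'e function. For a test
function $h$ on the ad\`eles away from $\infty$ and $v_0$, put
\[T^H(h)=\sum_\sigma m(\sigma)\operatorname{tr}\sigma_\infty(f_\infty^H)\,
\operatorname{tr}\sigma_{v_0}(f_{v_0})\,\operatorname{tr}\sigma^{\infty,v_0}(h),\]
where $\sigma$ runs over the discrete spectrum of $H$.

For these functions the trace formula has only elliptic terms. Since $f_{v_0}$ is
stabilising, it expresses $T^H(h)$ as a sum of stable orbital integrals
(\cite{Kot}, \cite[Chapter 4]{Lab}; see also \cite[\S6]{KS}). The functions
$f_\infty^G$ and $f_\infty^{G^*}$ have matching stable orbital integrals up to a
non-zero constant. Thus $T^G=cT^{G^*}$ with $c\neq0$.

By \cite{SR}, an irreducible unitary representation of
$G^*(F\otimes\mathbb{R})$ with the infinitesimal character of $V_\lambda$ is
cohomological. As $\lambda$ is regular, it is a discrete series representation
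\cite{VZ}. All such representations have the same non-zero trace on
$f_\infty^{G^*}$. At $v_0$, the only unitary representations with non-zero trace
are the trivial and the Steinberg representations. Both have trace $1$, because the
rank is even \cite[\S2]{Kot}. So there is no cancellation in $T^{G^*}$, and the
character of $(\pi^*)^{\infty,v_0}$ occurs in it with non-zero coefficient.

By linear independence of characters there is a $\pi$ on $G$ of weight $\lambda$
with $\pi^{\infty,v_0}\simeq(\pi^*)^{\infty,v_0}$, and with $\pi_{v_0}$ trivial or
Steinberg. If $\pi_{v_0}$ were trivial, then $\pi$ would be trivial by strong
approximation, contradicting $\lambda\neq0$.
\end{proof}

To reach $G^*$ we use the following results.

\begin{itemize}
\item[D1.] \cite{GRS}, \cite[Theorem 1.5.2, Proposition 8.3.2]{Art}. A self-dual
cuspidal representation of $\GL_7(\A_F)$ with trivial central character is the
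transfer, at every place, of a globally generic cuspidal representation of
$\Sp_6(\A_F)$.
\item[D2.] \cite[Theorem A]{KS}. Let $\sigma$ be a cuspidal representation of
$\GSp_6(\A_F)$ which is a twist of Steinberg at some finite place, with
$\sigma_\infty|\mathrm{sim}|^{-3}$ cohomological. Then there is a representation
$\rho_\sigma:G_F\to\GSpin_7(\overline{\Q}_l)$ which matches the Satake parameters
of $\sigma$ almost everywhere, and whose spinor norm corresponds to the central
character of $\sigma$.
\item[D3.] \cite{GJ}. Let $\sigma$ be a globally generic cuspidal representation of
$\PGSp_6(\A_F)$ whose partial spin $L$-function has a pole at $s=1$. Then $\sigma$
corresponds, under the global exceptional theta correspondence, to a globally
generic cuspidal representation $\pi^*$ of $G^*(\A_F)$. By \cite{Li}, the
infinitesimal characters correspond under $\Gh\subset\Spin_7$.
\item[D4.] \cite{GS}. At a finite place there is a local Langlands parametrisation
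for $G^*$, extending the usual one for unramified and Steinberg representations.
Each tempered parameter belongs to exactly one generic representation. If
$\pi_v^*$ and $\sigma_v$ correspond under the local theta correspondence, then $r$
takes the parameter of $\pi_v^*$ to that of the constituents of
$\sigma_v|_{\Sp_6}$.
\end{itemize}

Theorem \ref{general} follows from Theorem \ref{lift} together with:

\begin{thm}\label{descent}
Let $\rho$ and $\Pi$ be as in Theorem \ref{lift}. Then $\Pi$ is a transfer of an
automorphic representation $\pi$ of $G(\A_F)$ of weight $\lambda$, which is
Steinberg at $v_0$ and unramified wherever $\Pi$ is.
\end{thm}

\begin{proof}
Since $\det r=1$, the central character of $\Pi$ is trivial. Let $\sigma^\flat$ be
the representation given by D1. It is Steinberg at $v_0$. At an infinite place it
is a discrete series representation, with the central and infinitesimal characters
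of the algebraic representation of highest weight $(2a+b-3,\,a+b-2,\,a-1)$. These
entries have even sum, so $-1$ acts trivially there.

As $F$ is totally real, the identity component of $\A_F^\times/F^\times$ is
torsion-free. The central character of $\sigma^\flat$ therefore extends to a Hecke
character $\omega$ of finite order, which is trivial at infinity. Extend
$\sigma^\flat$ to a cuspidal representation $\sigma$ of $\GSp_6(\A_F)$ with central
character $\omega$ \cite[\S3.1]{Pat}. Then $\sigma$ is globally generic and
satisfies the hypotheses of D2.

By Chebotarev's theorem, the projection of $\rho_\sigma$ to $\SO_7$ is isomorphic
to the irreducible representation $r\circ\rho$. As $7$ is odd, the two are
conjugate in $\SO_7$. Regarding $\Gh$ as a subgroup of $\Spin_7$, we may thus write
$\rho_\sigma=\eta\rho$, where $\eta$ is a character with values in the centre of
$\GSpin_7$. Taking spinor norms shows that $\eta^2$ corresponds to $\omega$, so
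$\eta$ has finite order.

Replace $\sigma$ by its twist by $\eta^{-1}\circ\mathrm{sim}$. It now has trivial
central character, and its Satake parameters are almost everywhere given by $\rho$.
The spin representation restricts to $1\oplus r$ on $\Gh$. So for a large finite
set of places $\Sigma$ we have
\[L^\Sigma(s,\sigma,\mathrm{spin})=\zeta_F^\Sigma(s)\,L^\Sigma(s,\Pi).\]
This has a pole at $s=1$, because $L^\Sigma(1,\Pi)\neq0$ by \cite{JS}.

Let $\pi^*$ be given by D3. It has the infinitesimal character of $V_\lambda$, and
its local components are generic. By D4, at each finite place $r$ takes the
parameter of $\pi_v^*$ to that of $\Pi_v$, which is tempered. At $v_0$ this forces
the parameter of $\pi^*_{v_0}$ to be the principal one, so $\pi^*_{v_0}$ is
Steinberg. If $\Pi_v$ is unramified, the parameter of $\pi_v^*$ is unramified and
tempered. The corresponding unitary unramified principal series is irreducible,
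since $G^*$ is adjoint. It is therefore generic, and must be $\pi_v^*$. Now apply
Lemma \ref{inner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The flag variety is proper, so a Borel subgroup of $\Gh_{\overline{\Q}_l}$
containing $\rho(G_v)$ extends to one over $\overline{\Z}_l$. Reducing modulo the
maximal ideal gives (1).

For (2), let $(\pi_0,\rho_0)$ show that $\rb$ is ordinarily modular of weight
$\lambda$, and let $\Pi_0$ be the transfer of $\pi_0$. Then
$R_{\Pi_0}\simeq r\circ\rho_0$ is crystalline and ordinary above $l$, and so is
potentially diagonalizable. We choose local lifts as follows.
\begin{itemize}
\item At $v|l$, take the lift of weight $\lambda'$ given by Lemma \ref{ordlift},
conjugated so that it lifts $\rb|_{G_v}$.
\item At the other places where $\rb$ ramifies, take $\rho_0|_{G_v}$.
\item At one further place $v_0$, split completely in the field cut out by $\rb$
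and $\zeta_l$, take the lift given by Lemma \ref{st}(1).
\end{itemize}
By Theorem \ref{general}, $\rb$ is modular of weight $\lambda'$. The resulting lift
is ordinary by Lemma \ref{ordcomp}.

In the situation of (3), the argument for (1) lets us assume that $\rb|_{G_v}$ is
$\Bh$-valued, with torus part $\overline{\chi}_{\lambda,v}$ on $I_v$. Its image has
order prime to $l$, so it is conjugate under $\Bh$ into $\That$. Conjugating
further by a representative of a suitable element of $W$, we can apply (2).

Since $-1\in W$, one direction of (4) follows from (3). For the other, (1) gives
two Borel subgroups containing $\rb(G_v)$, with torus parts
$\overline{\chi}_{\lambda,v}$ and $\overline{\chi}_{\lambda,v}^{-1}$ on $I_v$. By
the Bruhat decomposition we may take them to be $\Bh$ and $w\Bh w^{-1}$, with
$w\in W$. Then
$w^{-1}\overline{\chi}_{\lambda,v}=\overline{\chi}_{\lambda,v}^{-1}$, so $w=-1$.
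The two Borel subgroups are thus opposite, and $\rb(G_v)\subset\That$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{serre}]
Let $\pi$ be the ordinary form of weight $\lambda'$ given by Theorem \ref{main}.
Let $M$ be the tensor product over $v|l$ of the Weyl modules over $\bigO$ of
highest weights $\lambda_v'$. Choose an $M$-valued eigenform $f$ in $\pi$,
spherical above $l$, whose reduction $\overline{f}$ is non-zero. Let $N$ be the
kernel of $M\otimes k\to L(\lambda')$. It suffices to show that $\overline{f}$ does
not take its values in $N$.

Fix a strictly dominant cocharacter $\nu$ of the split group $G_2$, and for $v|l$
put
\[T_v=l^{\langle\lambda'_v,\nu\rangle}\,[G(\Z_l)\,\nu(l)\,G(\Z_l)].\]
The operator $\prod_vl^{\langle\lambda_v',\nu\rangle}\nu(l)$ preserves $M$, and it
acts on $M\otimes k$ as the projection onto the lowest weight line. That weight
does not occur in $N$. Hence $\prod_vT_v$ preserves the $M$-valued forms and kills
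every $N$-valued form. It is therefore enough to show that each $T_v$ acts on $f$
by a unit.

By the Satake isomorphism \cite[\S3]{Gro98}, the eigenvalue of $T_v$ is
\[l^{\langle\lambda_v',\nu\rangle}\sum_{\nu'\leq\nu}c_{\nu'}\,
l^{\langle\delta,\nu'\rangle}\,\mathrm{ch}_{\nu'}(s_v),\qquad
c_{\nu'}\in\Z,\quad c_\nu=1,\]
where $\mathrm{ch}_{\nu'}$ is the irreducible character of $\Gh$ of highest weight
$\nu'$. Ordinarity and local-global compatibility at $v$ show that the valuation of
$s_v$ is conjugate to $\lambda_v'+\delta$. So $\mathrm{ch}_{\nu'}(s_v)$ has
valuation exactly $-\langle\lambda_v'+\delta,\nu'\rangle$. The term with $\nu'=\nu$
is thus a unit. Every other term has valuation at least
$\langle\lambda_v',\nu-\nu'\rangle$, which is positive since $\lambda'$ is regular.
\end{proof}

\end{document}
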